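\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{physics}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quantum Walk Random Number Generation:\\ Optimal Rates with No Dimension Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source independent quantum random number generator tests a sample of the systems sent by an untrusted source and hashes the measurement results of the other $n$. Let $R(Q)$ be the least von Neumann entropy, conditioned on the adversary, of one system that fails the test with probability at most $Q$. We prove that $nR(Q+\delta)-2\ln(1/\varepsilon)$ nats of output are secure against arbitrary attacks, where $Q$ is the observed failure rate and $\delta$ is a classical sampling deviation. The bound holds for arbitrary projective measurements and is asymptotically optimal. It has none of the dimension-dependent terms of entropy accumulation or postselection. For the memory-based quantum walk generator, we determine $R$ to within one bit, find the exact noise tolerance, and prove a law for the odd-even effect that Bae observed in simulations.
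\end{abstract}

\section{Introduction}

In source independent quantum random number generation (SI-QRNG), a user with trusted detectors obtains private random bits from states prepared by an adversary \cite{vallone}. She tests $m$ out of $N$ systems and measures the other $n=N-m$. The security analysis must say how much she may output, given the fraction of failed tests.

Quantum walks (QW) were proposed as a source of random numbers in \cite{sarkar} and analyzed in the SI model in \cite{baekrawec}. Bae \cite{bae} extended the analysis to walks with $\kappa$ recycled coins on a cycle of length $P$ \cite{rohde}. Let $d=2^\kappa P$, let $G$ be the largest outcome probability of the honest walker, and put $\gamma=-\ln G$. The main theorem of \cite{bae} certifies $nR_{\rm old}(Q+\delta_0)-2\ln(1/\varepsilon)$ nats at observed failure rate $Q$, where
\begin{equation}\label{eq:old}
R_{\rm old}(Q)=(1-Q)\gamma-h(Q)-Q\ln(d-1),\qquad
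\delta_0=\sqrt{\frac{(N+2)\ln(2/\varepsilon^2)}{mN}},
\end{equation}
and $h$ is the binary entropy. The security error is of order $\varepsilon^{1/3}$. If every coin is measured, the rate improves to $R_{\rm old}(Q)+Q\gamma$ \cite{krawec20}. Bae found numerically that odd and even $\kappa$ respond differently to noise, and asked for an analysis of this dependence.

The known general methods fall into three groups. Uncertainty relations and quantum sampling \cite{tlgr,bf,krawec20,krawec23} give a rate function evaluated at a slightly enlarged error rate. That function is optimal for conjugate qubit bases but not in general, and the standard relation is trivial for the present protocol \cite{baekrawec,baetrivial}. Equipartition with postselection \cite{aep,ckr} and entropy accumulation \cite{eat,eat2} reach the optimal asymptotic rate, which is a minimal von Neumann entropy $R$ (see \cite{ma} for SI-QRNG). They subtract a further correction that grows with the dimension, of order at least $\sqrt n\ln d$ for $d$ outcomes. Finally, R\'enyi methods \cite{qpe,aht,fkrh,matsuura} give strong finite-size bounds in terms of a R\'enyi optimization, to be solved for each device and block length. Their standard conversion to $R$ brings the dimension back.

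This paper makes three contributions. First, we show that the simple form of the first group holds with the optimal function $R$, for arbitrary measurements and with no dimension correction (Theorem~\ref{thm:main}). To our knowledge no such bound was known. It follows from a new relation that turns any affine bound on the von Neumann entropy of one system into a R\'enyi bound for $n$ entangled systems (Theorem~\ref{thm:eur}). Second, for the test used in QW-QRNG, we determine $R$ to within one bit by an explicit one-parameter curve and show that the noise tolerance is exactly $1-G$ (Theorem~\ref{thm:rate}). Third, we answer Bae's question by finding the best rate on a cycle of length $P$, up to a bounded term, for every $\kappa$ and every noise level (Theorem~\ref{thm:parity}).

\section{Preliminaries}

\subsection{Notation and Definitions}

Hilbert spaces are finite dimensional. Entropies are in nats, so $\ell$ bits are $\ell\ln2$ nats. We write $[\varphi]=\ketbra{\varphi}$, and $\|\cdot\|_r$ is the Schatten norm. For a binary string $x$, $w(x)$ is its fraction of ones, and $x_t$ and $x_{\bar t}$ are its restrictions to a set $t$ and to the complement. The relative entropy is $D(\cdot\|\cdot)$, and numbers in its arguments stand for Bernoulli distributions.

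For a projective measurement $\{Z_z\}$ let $\mathcal Z(X)=\sum_z Z_zXZ_z$. We call $\sigma$ \emph{block diagonal} if $\mathcal Z(\sigma)=\sigma$. If a state $\tau$ is measured and $E$ holds its purification, then \cite{coles}
\begin{equation}\label{eq:coh}
H(Z|E)_\tau=D(\tau\|\mathcal Z(\tau))=\min_{\sigma=\mathcal Z(\sigma)}D(\tau\|\sigma).
\end{equation}
This is convex and continuous in $\tau$. For pure $\tau$ it is the Shannon entropy of the outcome. The Gibbs principle $\ln\Tr e^{\ln\sigma+B}=\max_\tau[\Tr \tau B-D(\tau\|\sigma)]$ and \eqref{eq:coh} give, for Hermitian $B$,
\begin{equation}\label{eq:gibbs}
\sup_\sigma\ \ln\Tr e^{\ln\sigma+B}=\max_\tau\big[\Tr\tau B-H(Z|E)_\tau\big],
\end{equation}
where $\sigma$ ranges over the invertible block diagonal states.

For $r>1$ we always put $\alpha=r/(r-1)$. The sandwiched conditional R\'enyi entropy is defined by
\[
e^{-H_\alpha(Z|E)_\rho/r}=\inf_\eta\big\|\eta^{-1/2r}\rho_{ZE}\,\eta^{-1/2r}\big\|_\alpha ,
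\]
where $\eta$ ranges over states on $E$ whose support contains that of $\rho_E$. Discarding part of $E$ cannot decrease $H_\alpha$.

Let $f$ be a random hash function to $\ell$ bits under which distinct inputs collide with probability $2^{-\ell}$, for example a random Toeplitz matrix. For $Y=f(Z)$ and $r\ge2$, Dupuis \cite{dupuis} proved
\begin{equation}\label{eq:pa}
\tfrac12\,\mathbb E_f\big\|\rho_{YE}-2^{-\ell}I\otimes\rho_E\big\|_1\le e^{(\ell\ln2-H_\alpha(Z|E)_\rho)/r}.
\end{equation}

Lastly, let $\Phi$ be a completely positive map and $\|\Phi\|_{r\to r}=\sup_X\|\Phi(X)\|_r/\|X\|_r$. The supremum may be restricted to $X>0$, and \cite[Secs.~3.2 and 4]{djkr}
\begin{equation}\label{eq:mult}
\|\Phi^{\otimes n}\|_{r\to r}=\|\Phi\|_{r\to r}^{\,n}.
\end{equation}

\subsection{Memory-Based Quantum Walk Models}

A walker has basis states $\ket{x,c_0,\dots,c_{\kappa-1}}$ with $x\in\mathbb Z_P$ and $c_i\in\{0,1\}$. The last coin is active and the others form the memory. One step $\mathsf W$ applies a unitary $K$ to the active coin, adds $(-1)^{c_{\kappa-1}}$ to $x$, and shifts the coins cyclically. The honest state is
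\[
\ket{w_0}=\mathsf W^T\big(\ket0\otimes\ket\chi\big),
\]
where $\chi$ is an initial state of the coins. The Hadamard, generalized and flip-coin settings of \cite{bae} are all of this form, with $\chi$ a product state. After a change of global phase, $\det K=1$ and $K_{00}=ae^{i\phi}$ with $a\ge0$. Only in Section~\ref{sec:parity} do we assume $0<a<1$.

\subsection{Sampling}

We need only classical estimates. For fixed $x\in\{0,1\}^N$, a uniformly random subset $t$ of size $m$, and $\theta>0$, Serfling's moment bound \cite{serfling,bm} states that
\[
\mathbb E\,e^{\theta m(w(x)-w(x_t))}\le e^{\theta^2m(n+1)/(8N)}.
\]
Since $n(w(x_{\bar t})-w(x_t))=N(w(x)-w(x_t))$, it follows that
\begin{equation}\label{eq:serf}
\mathbb E\,e^{\theta n(w(x_{\bar t})-w(x_t))}\le e^{\theta^2N(n+1)/(8m)}.
\end{equation}
We also use Hoeffding's lemma: for $0\le Q\le1$,
\begin{equation}\label{eq:hoef}
1-Q+Qe^{-\theta}\le e^{-\theta Q+\theta^2/8}.
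\end{equation}

\section{The Protocol}

We use the protocol of \cite{bae} with a new output length, and we state it for general measurements.

\noindent\textbf{Public Parameters:} Integers $m,n\ge1$, a projective measurement $\{Z_z\}$ on a space $\mathcal H$, and a test POVM $\{W_0,W_1\}$ on $\mathcal H$. Outcome $1$ is a failure. We assume that some state passes with certainty.

\noindent\textbf{Source:} Eve prepares any state on $\mathcal H^{\otimes N}\otimes\mathcal H_E$ and keeps $E$.

\noindent\textbf{User:} Alice draws a uniformly random subset $t$ of size $m$ and tests those systems, obtaining $q\in\{0,1\}^m$. She measures each of the others with $\{Z_z\}$.

\noindent\textbf{Postprocessing:} She hashes the $n$ outcomes to $\ell(q)$ bits.

In QW-QRNG the test is $W_0=[w_0]$. The three cases of \cite{bae} differ in what $\{Z_z\}$ measures. The \emph{using all} case measures the position and all coins. The \emph{using memory} case measures the position and the memory coins. The \emph{not using memory} case measures only the position.

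Let $\Delta_{t,q}$ be the left side of \eqref{eq:pa} for the state conditioned on $(t,q)$, with $\ell=\ell(q)$. The protocol is \emph{$\varepsilon$-secure} if $\mathbb E_{t,q}\,\Delta_{t,q}\le\varepsilon$ for every source. Thus Eve may learn $t$, $q$ and the hash function afterwards.

\section{Security Analysis}

Define the rate function
\begin{equation}\label{eq:R}
R(Q)=\min\{H(Z|E)_\tau:\ \Tr\tau W_1\le Q\},\qquad Q\ge0 .
\end{equation}
It is convex, non-increasing and continuous, and it vanishes for $Q\ge1$.

\subsection{An Entropic Uncertainty Relation with No Dimension Term}

The first step is a trace inequality that runs in the opposite direction to Golden--Thompson. The reversal is possible because $e^{B/r}$ is replaced by $I+B/r$.

\begin{lemma}\label{lem:trace}
Let $\sigma>0$, let $B$ be Hermitian, and let $r>0$ be such that $M=I+B/r>0$. Then
\[
\Tr\big[(M^{1/2}\sigma^{1/r}M^{1/2})^r\big]\le\Tr e^{\ln\sigma+B}.
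\]
\end{lemma}

\begin{proof}
Put $X=\sigma^{1/r}$. Let $y>0$ be the $j$th largest eigenvalue of $M^{1/2}XM^{1/2}$, which is also that of $X^{1/2}MX^{1/2}$. The quadratic form of $X^{1/2}MX^{1/2}-yI$ is nonnegative on a $j$-dimensional subspace. Hence the same is true of the congruent matrix $M-yX^{-1}$. Applying $1-y/x\le\ln(x/y)$ to the spectrum of $X$ gives
\[
M-yX^{-1}=\frac Br+(I-yX^{-1})\le\frac{B+\ln\sigma}{r}-(\ln y)I .
\]
By the min-max principle, the $j$th largest eigenvalue of $\ln\sigma+B$ is at least $r\ln y$. Exponentiate and sum over $j$.
\end{proof}

\begin{theorem}\label{thm:eur}
Suppose that $c\in\mathbb R$ and a Hermitian $B$ satisfy $H(Z|E)_\tau\ge c+\Tr\tau B$ for all states $\tau$ on $\mathcal H$. Let $r>1$ be such that $M=I+B/r>0$. Then every state $\rho_{AE}$ with $\mathcal H_A=\mathcal H^{\otimes n}$ satisfies
\begin{equation}\label{eq:eur}
H_\alpha(Z^n|E)_\rho\ \ge\ nc-r\ln\Tr\big[\rho_A\,(M^{-1})^{\otimes n}\big].
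\end{equation}
\end{theorem}

Affine entropy bounds and exponential weights are familiar from \cite{eat,qpe}, and multiplicativity of Schatten norms was used for security proofs in \cite{fkrh}. The new ingredient is Lemma~\ref{lem:trace}. It replaces the expansion of $H_\alpha$ around $\alpha=1$, which is where the dimension usually enters.

\begin{proof}
Consider the completely positive map $\Phi(X)=M^{1/2}\mathcal Z(X)M^{1/2}$. We have $\Phi\circ\mathcal Z=\Phi$ and $\|\mathcal Z(X)\|_r\le\|X\|_r$. So to compute $\|\Phi\|_{r\to r}$ it suffices to take $X=\sigma^{1/r}$, with $\sigma$ an invertible block diagonal state. Lemma~\ref{lem:trace}, \eqref{eq:gibbs} and the hypothesis give $\|\Phi\|_{r\to r}^r\le e^{-c}$. By \eqref{eq:mult} and the duality of Schatten norms,
\begin{equation}\label{eq:adj}
\|(\Phi^{\otimes n})^*\|_{\alpha\to\alpha}=\|\Phi^{\otimes n}\|_{r\to r}\le e^{-nc/r}.
\end{equation}

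We may enlarge $E$ so that $\rho_{AE}=[\psi]$. Let $\mathbf M=M^{\otimes n}$ and $\nu=\Tr[\rho_A\mathbf M^{-1}]$. Take the Schmidt decomposition of the unit vector
\[
\nu^{-1/2}\,\mathbf M^{-1/2}\ket\psi=\sum_i\sqrt{s_i}\,\ket{a_i}\ket{e_i},\qquad s_i>0 .
\]
Put $\eta=\sum_is_i[e_i]$ and $Y=\sum_is_i^{1/\alpha}[a_i]$. Then $\eta$ has the same support as $\rho_E$, and $\|Y\|_\alpha=1$.

For an outcome string $z$ with projector $Z_z$, the $z$ block of $\eta^{-1/2r}\rho_{Z^nE}\,\eta^{-1/2r}$ is the $E$ marginal of the vector
\[
Z_z\,\eta^{-1/2r}\ket\psi=\sqrt\nu\,Z_z\mathbf M^{1/2}\sum_is_i^{1/2\alpha}\ket{a_i}\ket{e_i}.
\]
It has the same nonzero eigenvalues as the $A$ marginal $\nu Z_z\mathbf M^{1/2}Y\mathbf M^{1/2}Z_z$. These $A$ marginals have orthogonal supports, and their sum is $\nu(\Phi^{\otimes n})^*(Y)$. Therefore \eqref{eq:adj} gives
\[
e^{-H_\alpha(Z^n|E)_\rho/r}\le\nu\,\|(\Phi^{\otimes n})^*(Y)\|_\alpha\le\nu\,e^{-nc/r}. \qedhere
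\]
\end{proof}

\subsection{The Secure Output Length}

We now state the main result. It covers all three cases at once.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon<1$ and
\begin{equation}\label{eq:delta}
\delta=\frac1n\sqrt{\frac v2\ln\frac1\varepsilon},\qquad v=n+\frac{N(n+1)}m .
\end{equation}
(a) The protocol is $2\varepsilon$-secure if, for each $q$, either $\ell(q)=0$ or
\begin{equation}\label{eq:len}
\ell(q)\ln2\ \le\ nR\big(w(q)+\delta\big)-2\ln\frac1\varepsilon .
\end{equation}
(b) Conversely, suppose the protocol is $\varepsilon$-secure for some length function and some family of hash functions. Let $Q,Q'\in[0,1]$ be such that $\pi_0=\mathbb P(\mathrm{Bin}(m,Q')\le mQ)>2\varepsilon$. Then some $q$ with $w(q)\le Q$ has
\begin{equation}\label{eq:conv}
\ell(q)\ln2\ \le\ \frac{nR(Q')+2\ln2}{1-2\varepsilon/\pi_0}.
\end{equation}
\end{theorem}

\begin{proof}
(a) Imagine that all $N$ systems are tested, with result $x\in\{0,1\}^N$. Then $x$ is independent of $t$, and $(t,x_t)$ is distributed as $(t,q)$. Put $\theta=4n\delta/v$ and
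\[
V_{t,q}=\mathbb E\Big[e^{\theta n(w(x_{\bar t})-w(x_t)-\delta)+n\theta^2/8}\ \Big|\ t,\ x_t=q\Big].
\]
By \eqref{eq:serf},
\[
\mathbb E_{t,q}V_{t,q}\le e^{-\theta n\delta+\theta^2v/8}=e^{-2n^2\delta^2/v}=\varepsilon .
\]
It therefore suffices to prove $\Delta_{t,q}\le\varepsilon+V_{t,q}$. This is trivial if $\ell(q)=0$.

Fix $(t,q)$ of positive probability with $\ell(q)>0$. Let $\rho$ be the conditional state of the untested systems and $E$, and let $Q=w(q)+\delta$. By \eqref{eq:len}, $R(Q)>0$. Hence $0<Q<1$, and $R$ has a supporting line at $Q$ of slope $-\lambda<0$. Every state $\tau$ then satisfies
\[
H(Z|E)_\tau\ge R(\Tr\tau W_1)\ge R(Q)+\lambda(Q-\Tr\tau W_1).
\]
This is the hypothesis of Theorem~\ref{thm:eur} with $c=R(Q)$ and $B=\lambda(QI-W_1)$.

Next we choose $r$. For $y\in\{0,1\}$ let
\[
g_y=\frac{e^{-\theta y}}{1-Q+Qe^{-\theta}},\qquad b=g_0-g_1>0 .
\]
Since $(1-Q)g_0+Qg_1=1$, we have $g_y=1+b(Q-y)$. Set $r=\max\{2,\lambda/b\}$ and $s=\lambda/(rb)\in(0,1]$. Then
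\[
M=I+B/r=\sum_y(1-s+sg_y)W_y>0 .
\]
The operators $W_0$ and $W_1$ commute. Convexity of the reciprocal and the inequality $1-s+sg\ge g^s$ therefore give $M^{-1}\le\sum_yg_y^{-s}W_y$. By \eqref{eq:hoef}, $g_y^{-1}\le e^{\theta(y-Q)+\theta^2/8}$. With Jensen's inequality we obtain
\[
\Tr\big[\rho_A(M^{-1})^{\otimes n}\big]\le\mathbb E\Big[\prod_{i\notin t}g_{x_i}^{-s}\ \Big|\ t,\ x_t=q\Big]\le V_{t,q}^{\,s}.
\]
Now \eqref{eq:pa}, \eqref{eq:eur} and \eqref{eq:len} yield $\Delta_{t,q}\le\varepsilon^{2/r}V_{t,q}^{\,s}$. If $s=1$, this is at most $V_{t,q}$. If $s<1$, then $r=2$, and it is at most $\max\{\varepsilon,V_{t,q}\}$.

(b) Eve sends $N$ copies of a minimizer for $R(Q')$ and keeps the purifications. The event $w(q)\le Q$ has probability at least $\pi_0$, so some $(t,q)$ in this event has $\Delta_{t,q}\le\varepsilon/\pi_0$. The untested copies are independent of $(t,q)$. Hence the output $Y$ satisfies $H(Y|E,f)\le H(Z^n|E)=nR(Q')$.

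Two states at trace distance $\Delta$ have conditional entropies that differ by at most $2\Delta\ln|Y|+2\ln2$ \cite{winter}. Comparing with the ideal output gives $H(Y|E,f)\ge(1-2\varepsilon/\pi_0)\,\ell(q)\ln2-2\ln2$, which proves \eqref{eq:conv}.
\end{proof}

Let $m=o(N)$ and $\varepsilon\to0$, with $\ln(1/\varepsilon)=o(m)$. This allows the choice $m=\sqrt N$ of \cite{bae}. Then $\delta\to0$, so part (a) achieves the rate $R(Q)$ whenever $w(q)\le Q$. Part (b), with $Q'$ just below $Q$ (or $Q'=Q=0$), shows that no larger rate can be guaranteed.

The order of $\delta$ is also necessary. If $mQ$ is an integer, then $\pi_0\ge e^{-mD(Q\|Q')}/(m+1)$. For $\varepsilon\le(m+1)^{-4}$ we may thus take $Q'>Q$ with $mD(Q\|Q')=\frac12\ln(1/\varepsilon)$, and the denominator in \eqref{eq:conv} is $1-O(1/m)$. For fixed $0<Q<1$, the shift $Q'-Q$ is of order $\sqrt{\ln(1/\varepsilon)/m}$, as is $\delta$.

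\section{Evaluation}

From now on $W_0=[w_0]$. Let $p_z=\bra{w_0}Z_z\ket{w_0}$, labelled so that $p_1=G$ is largest. For a distribution $u$ on the outcomes, let $F(p,u)=(\sum_z\sqrt{p_zu_z})^2$. The results below are analytic. The tables contain values of closed formulas, and we ran no simulations.

\subsection{The Rate of a Given Walker}

We define a curve of distributions $u^{(c)}$, $c>0$, on the support of $p$. Put $c_1=c$. For $z\ne1$, let $c_z$ be the unique solution in $[2,\infty)$ of
\begin{equation}\label{eq:curve}
c_z^2e^{-c_z}=(p_z/G)\,c^2e^{-c}.
\end{equation}
Let $u^{(c)}_z$ be proportional to $e^{-c_z}$, and set
\[
\mu(\lambda)=\sup_{c>0}\big[\lambda F(p,u^{(c)})-H(u^{(c)})\big],\qquad
\bar R(Q)=\sup_{\lambda>0}\big[\lambda(1-Q)-\mu(\lambda)\big].
\]

\begin{theorem}\label{thm:rate}
(a) We have $R(0)=H(p)$, and $R(Q)>0$ if and only if $Q<1-G$. In that range,
\begin{equation}\label{eq:kl}
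R(Q)\ \ge\ D(Q\|1-G)=(1-Q)\gamma-h(Q)-Q\ln(1-G).
\end{equation}
(b) For $\lambda>0$, $\mu(\lambda)$ is the maximum of $\lambda F(p,u)-H(u)$ over all distributions $u$. For $0\le Q\le1$,
\begin{equation}\label{eq:onebit}
\bar R(Q)-\ln2\ \le\ \sup_{\lambda>0}\big[\lambda(1-Q)-\ln(1+e^{\mu(\lambda)})\big]\ \le\ R(Q)\ \le\ \bar R(Q).
\end{equation}
\end{theorem}

For uniform $p$, the problem that defines $\bar R$ is the one solved by Terhal and Vollbrecht \cite{tv}. Legendre transforms were used to bound entanglement measures in \cite{grw}, and fidelity bounds for the coherence of formation appear in \cite{dai}. Part (b) treats every $p$, and it controls an adversary with quantum memory.

\begin{proof}
(a) Only $[w_0]$ passes with certainty, so $R(0)=H(p)$. The state $Z_1\ket{w_0}/\sqrt G$ has zero entropy and fails with probability $1-G$. Every block diagonal state $\sigma$ fails with probability at least $1-G$, because
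\[
\bra{w_0}\sigma\ket{w_0}\le\sum_zp_z\Tr Z_z\sigma\le G .
\]
Applying the test to both arguments in \eqref{eq:coh} now gives \eqref{eq:kl}, by data processing.

(b) Let $\mu^*$ be the maximum of $\lambda F(p,u)-H(u)$ over all $u$. Moving mass from outside the support of $p$ to outcome $1$ cannot lower this objective. Neither can sorting the entries of $u$ in the order of $p$. So there is a maximizer $u$, supported within the support of $p$, with $u_1$ largest. It is positive on that support: giving mass $\zeta$ to an empty outcome raises $F$ by order $\sqrt\zeta$, and raises $H$ by only $O(\zeta\ln(1/\zeta))$.

Put $\beta=\sqrt{F(p,u)}$ and $c_z=\lambda\beta\sqrt{p_z/u_z}$. We have $F\ge2\beta\sqrt F-\beta^2$, with equality at $u$. Hence $u$ also maximizes
\[
\sum_z\big(2\lambda\beta\sqrt{p_zu_z}+u_z\ln u_z\big)
\]
with $\beta$ held fixed. The $z$th term has first derivative $c_z+\ln u_z+1$ and second derivative $(1-c_z/2)/u_z$. The first derivatives must agree, so $u_z\propto e^{-c_z}$, and therefore $c_z^2e^{-c_z}\propto p_z$. At most one second derivative is positive, since otherwise a transfer between two outcomes would improve $u$. As $c_1$ is the smallest of the $c_z$, we get $c_z\ge2$ for $z\neq1$. Thus $u=u^{(c_1)}$ and $\mu^*=\mu(\lambda)$. Point masses show that $\mu(\lambda)\ge0$.

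By the minimax theorem,
\[
R(Q)=\sup_{\lambda>0}[\lambda(1-Q)-\Psi(\lambda)],\qquad
\Psi(\lambda)=\max_\tau\big[\lambda\bra{w_0}\tau\ket{w_0}-H(Z|E)_\tau\big].
\]
A unit vector $\psi$ with outcome distribution $u$ has $|\braket{w_0}{\psi}|^2\le F(p,u)$. Equality holds for $\ket\psi=\sum_z\sqrt{u_z/p_z}\,Z_z\ket{w_0}$. So the maximum over pure $\tau$ equals $\mu(\lambda)$, and $\Psi\ge\mu$.

For the other direction use \eqref{eq:gibbs} with $B=\lambda[w_0]$. Since $B$ has rank one, the $(j+1)$th largest eigenvalue of $\ln\sigma+B$ is at most the $j$th largest of $\ln\sigma$. All eigenvalues except the largest thus contribute at most $\Tr\sigma=1$ to $\Tr e^{\ln\sigma+B}$. The largest one, with eigenvector $\psi$, equals
\[
\lambda|\braket{w_0}{\psi}|^2-D([\psi]\|\sigma)\le\mu(\lambda),
\]
by \eqref{eq:coh}. Hence $\Psi\le\ln(1+e^\mu)\le\mu+\ln2$, which proves \eqref{eq:onebit}.
\end{proof}

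\subsubsection{The new rate dominates the earlier ones}
The simple bound \eqref{eq:kl} already suffices for this. Since $G\ge1/d$,
\[
D(Q\|1-G)-\big(R_{\rm old}(Q)+Q\gamma\big)=Q\ln\frac{(d-1)G}{1-G}\ge0
\]
for $Q<1-G$. For larger $Q$ the earlier bounds certify nothing. Moreover, if $m\le n$ and $n\ge2$, then \eqref{eq:delta} gives $\delta^2\le2\ln(1/\varepsilon)/m<\delta_0^2$. For $m\ll n$, $\delta$ is about half of $\delta_0$. The security error also drops from order $\varepsilon^{1/3}$ to $2\varepsilon$.

\subsubsection{Unmeasured coins carry no penalty}
The bounds of Theorem~\ref{thm:rate} depend only on $p$, whereas \eqref{eq:old} loses about $Q$ bits per walker for each added coin. Table~\ref{tab:rates} shows the difference in the not using memory case, which appeared to be the most fragile in \cite{bae}.

\begin{table}[h]
\caption{Asymptotic bits per walker in the not using memory case, for the Hadamard coin, $P=51$ and $Q=0.2$. The values of $G$ are those reported in \cite{bae}.}
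\label{tab:rates}
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$\kappa$ & $G$ & Earlier rate \eqref{eq:old} & Lower bound \eqref{eq:kl} & Exact noise tolerance\\\hline
1 & 0.0517 & 1.37 & 2.71 & 0.948\\\hline
2 & 0.1701 & none & 1.38 & 0.830\\\hline
3 & 0.0379 & 1.32 & 3.07 & 0.962\\\hline
4 & 0.0709 & 0.40 & 2.35 & 0.929\\\hline
\end{tabular}
\end{table}

\subsection{The Odd-Even Effect}\label{sec:parity}

Assume now that $0<a<1$. In $\kappa$ steps each coin is active once and returns to its place. So at momentum $k$ the operator $\mathsf W^\kappa$ acts as $U_k^{\otimes\kappa}$, where $U_k=\mathrm{diag}(e^{-ik},e^{ik})K$. The eigenvalues of $U_k$ are $e^{\pm i\omega(k)}$, with
\begin{equation}\label{eq:disp}
\cos\omega=a\cos(k-\phi),\qquad 0<\omega<\pi,\qquad
\omega''=\frac{a(1-a^2)\cos(k-\phi)}{\sin^3\omega}.
\end{equation}
They never coincide, so the eigenprojections $E_\pm(k)$ are analytic and periodic in $k$. Let $\Pi_j(k)$ be the sum of the products $E_{\epsilon_1}\otimes\dots\otimes E_{\epsilon_\kappa}$ whose signs $\epsilon_i=\pm1$ add up to $j$. Then $U_k^{\otimes\kappa}=\sum_je^{ij\omega}\Pi_j$. The component $j=0$ does not move. We call its weight
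\[
\Lambda=\int_0^{2\pi}\|\Pi_0(k)\chi\|^2\,\frac{dk}{2\pi}
\]
the \emph{trapped weight}. This stationary component was found by Brun, Carteret and Ambainis \cite{bca}, and related limit laws are in \cite{sk,liu}. The next theorem determines its effect on secure randomness.

\begin{theorem}\label{thm:parity}
Fix $\kappa$, $K$ and $\chi$. In each of the three cases, as $P\to\infty$ and uniformly in $Q\in[0,1]$,
\begin{equation}\label{eq:law}
\sup_TR(Q)=\xi_\Lambda(Q)\ln P+O(1),\qquad
\xi_\Lambda(Q)=\Big(\max\Big\{0,\ \sqrt{(1-Q)(1-\Lambda)}-\sqrt{Q\Lambda}\Big\}\Big)^2 .
\end{equation}
The choice $T=\kappa\lfloor(P-1)/(2\kappa)\rfloor$ attains this value up to $O(1)$.
\end{theorem}

\begin{proof}
Implied constants depend only on $\kappa$, $K$ and $\chi$. Write $\angle y=\arcsin\sqrt y$, so that
\[
\xi_\Lambda(Q)=\cos^2\min\{\pi/2,\ \angle Q+\angle\Lambda\}.
\]
This function of $Q$ is continuous and non-increasing. On $[0,1-\Lambda]$ it is an affine function minus a nonnegative multiple of $\sqrt{Q(1-Q)}$, and afterwards it is zero. Hence it is convex.

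\emph{Lower bound.} Let $J=\lfloor(P-1)/(2\kappa)\rfloor$ and $T=\kappa J$. The walker does not wrap around the cycle, so we may work on $\mathbb Z$. There $w_0=\sum_jv_j$, where
\[
v_j(x)=\int_0^{2\pi}e^{ikx+ijJ\omega(k)}\,\Pi_j(k)\chi\,\frac{dk}{2\pi},\qquad\|v_0\|^2=\Lambda .
\]
Let $j\ne0$ and $0<\zeta\le1$. By Parseval's identity, the two arcs where $|\cos(k-\phi)|<\zeta$ contribute to $v_j$ a vector of norm $O(\sqrt\zeta)$. On the other two arcs, by \eqref{eq:disp}, the phase has second derivative of modulus at least $a(1-a^2)J\zeta$. Van der Corput's lemma \cite[Ch.~VIII]{stein} bounds $|\int e^{if}g|$ over an interval by a constant times $(\min|f''|)^{-1/2}(\|g\|_\infty+\|g'\|_1)$. So these arcs contribute $O((J\zeta)^{-1/2})$ at each $x$.

A nonempty set $S$ of at most $J$ outcomes involves at most $|S|$ positions. Choosing $\zeta=\sqrt{|S|/J}$ gives
\begin{equation}\label{eq:spread}
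\sqrt{p(S)}\le\sqrt\Lambda+O\big((|S|/J)^{1/4}\big),
\end{equation}
which is also true for empty $S$.

Now let $u$ be any distribution, and write $F(p,u)=1-Q'$. By Cauchy--Schwarz,
\[
\cos\angle Q'\le\sqrt{p(S)u(S)}+\sqrt{p(S^c)u(S^c)}=\cos\big(\angle u(S)-\angle p(S)\big).
\]
Thus $\angle u(S)\le\angle Q'+\angle p(S)$. The arcsine is H\"older continuous with exponent $1/2$, so \eqref{eq:spread} implies
\[
u(S^c)\ge\xi_\Lambda(Q')-O\big((|S|/J)^{1/8}\big).
\]
Apply this to $S_y=\{z:u_z\ge e^{-y}\}$, which has at most $e^y$ elements, for $0\le y\le\ln J$. We get
\[
H(u)=\int_0^\infty u(S_y^c)\,dy\ \ge\ \xi_\Lambda(Q')\ln J-O(1).
\]
Since $\xi_\Lambda$ is convex, continuous and non-increasing, it follows that
\[
\bar R(Q)\ge\sup_{\lambda>0}\min_{Q'\in[0,1]}\big[\xi_\Lambda(Q')\ln J+\lambda(Q'-Q)\big]-O(1)=\xi_\Lambda(Q)\ln J-O(1).
\]
The lower bound follows from \eqref{eq:onebit} and $\ln J=\ln P-O(1)$.

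\emph{Upper bound.} Let $T$ be arbitrary. If $\Lambda=0$, convexity gives $R(Q)\le(1-Q)R(0)\le(1-Q)\ln(2^\kappa P)$, as required.

Suppose $\Lambda>0$. The vector $v_0$ does not depend on $J$, and it decays exponentially because $\Pi_0$ is analytic. Let $\tilde v$ be its periodization modulo $P$. The Fourier transform of $\tilde v$ at each $k\in(2\pi/P)\mathbb Z$ is $\Pi_0(k)\chi$. Hence $\mathsf W^\kappa\tilde v=\tilde v$, and
\[
\braket{\tilde v}{0,\chi}=\|\tilde v\|^2=\frac1P\sum_k\|\Pi_0(k)\chi\|^2=:\Lambda_P=\Lambda+O(1/P).
\]
Put $\varphi=\mathsf W^T\tilde v/\|\tilde v\|=\mathsf W^{T\bmod\kappa}\tilde v/\|\tilde v\|$. This vector decays exponentially in the distance $|x|$ from the origin of the cycle, uniformly in $P$ and $T$. We can write $w_0=\sqrt{\Lambda_P}\,\varphi+\sqrt{1-\Lambda_P}\,\varphi^\perp$, with $\varphi^\perp$ a unit vector orthogonal to $\varphi$. Eve sends
\[
\psi=\sqrt{1-\xi}\,\varphi+\sqrt\xi\,\varphi^\perp,\qquad\xi=\xi_{\Lambda_P}(Q)=\xi_\Lambda(Q)+O(P^{-1/2}).
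\]
The angle between $\psi$ and $w_0$ is at most $\angle Q$, so $\psi$ fails with probability at most $Q$.

Give each outcome $z$ at position $x$ the weight $\sigma_z=2^{-\kappa-2}\max\{1/P,2^{-|x|}\}$. These weights sum to at most $1$. The operator $A=-\sum_z(\ln\sigma_z)Z_z$ satisfies $0\le A\le\ln P+O(1)$ and $\|A\varphi\|=O(1)$. Therefore
\[
R(Q)\le H(Z)_\psi\le\bra\psi A\ket\psi\le3\|A\varphi\|+\xi\|A\|_\infty\le\xi_\Lambda(Q)\ln P+O(1). \qedhere
\]
\end{proof}

It remains to find the trapped weight. For two coins, its dependence on $\chi$ was studied in \cite{liu}.

\begin{lemma}\label{lem:weight}
(a) If $\kappa$ is odd, then $\Lambda=0$.

(b) If $\kappa$ is even and $\chi$ is a product state, then $\Lambda>0$. For $\chi=\ket{0\cdots0}$,
\begin{equation}\label{eq:Lambda}
\Lambda=2^{-\kappa}\binom{\kappa}{\kappa/2}\int_0^{2\pi}\Big(\frac{1-a^2}{1-a^2\cos^2k}\Big)^{\kappa/2}\frac{dk}{2\pi}.
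\end{equation}

(c) For every even $\kappa$ there is an entangled $\chi$ with $\Lambda=0$.
\end{lemma}

\begin{proof}
(a) An odd number of signs cannot add up to zero.

(b) Here $\|\Pi_0(k)\chi\|^2$ is the probability that $\kappa$ independent signs, with laws $\bra{\chi_i}E_\pm(k)\ket{\chi_i}$, add up to zero. It is positive unless some $\chi_i$ is an eigenvector of $U_k$. A common eigenvector of $U_k$ and $U_{k'}$, with $k-k'\notin\pi\mathbb Z$, is an eigenvector of the non-scalar diagonal matrix $U_kU_{k'}^{-1}$. It would be a basis vector, which contradicts $a<1$. So the integrand defining $\Lambda$ has finitely many zeros.

For $\chi_i=\ket0$, call the two probabilities $\pi_\pm$. The imaginary part of $\bra0U_k\ket0=ae^{i(\phi-k)}$ equals $(\pi_+-\pi_-)\sin\omega$. Hence $4\pi_+\pi_-=(1-a^2)/\sin^2\omega$, which gives \eqref{eq:Lambda}.

(c) We have $U_k=U_0\cos k+U_{\pi/2}\sin k$. So the matrices $(U_k-U_k^*)/2i=(E_+-E_-)\sin\omega$ lie in a fixed real plane of traceless Hermitian matrices. There is then an orthonormal basis $\ket\uparrow,\ket\downarrow$ in which they are all off-diagonal. In this basis the eigenvectors of $U_k$ are $(\ket\uparrow\pm e^{i\vartheta(k)}\ket\downarrow)/\sqrt2$. Let $\chi$ be the normalized sum of the $\kappa$ product vectors with exactly one $\downarrow$. Its overlap with the product eigenvector of signs $\epsilon_i$ is proportional to $\sum_i\epsilon_i$. Hence $\Pi_0(k)\chi=0$ for all $k$.
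\end{proof}

\subsubsection{An even number of coins lowers the optimal rate}
For odd $\kappa$ the best rate is $(1-Q)\ln P+O(1)$, while \eqref{eq:old} is at most $(1-2Q)\ln P+O(1)$. For even $\kappa$ and any product initial state, the coefficient of $\ln P$ is strictly less than $1-Q$ for all $Q<1$. No choice of $T$, of a coin with $0<a<1$, or of a flip operator removes this loss. The entangled initial state of Lemma~\ref{lem:weight}(c) does remove it. Table~\ref{tab:law} gives the coefficients for the Hadamard walk.

\begin{table}[h]
\caption{The coefficient $\xi_\Lambda(Q)$ of $\ln P$ for the Hadamard coin and $\chi=\ket{0\cdots0}$.}
\label{tab:law}
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\kappa$ & $\Lambda$ & $Q=0$ & $Q=0.15$ & $Q=0.2$ & $Q=0.3$\\\hline
odd & $0$ & 1 & 0.85 & 0.80 & 0.70\\\hline
2 & $1/(2\sqrt2)$ & 0.65 & 0.26 & 0.21 & 0.12\\\hline
4 & $9/(32\sqrt2)$ & 0.80 & 0.43 & 0.36 & 0.25\\\hline
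\end{tabular}
\end{table}

\subsubsection{Long cycles still help when the number of coins is even}
The plots in \cite{bae} favor short cycles for even $\kappa$ under noise. This is a feature of the bound used there. With $\varphi$ as in the proof of Theorem~\ref{thm:parity},
\[
\sqrt{\Lambda_P}=\braket{\varphi}{w_0}\le\sqrt G\sum_z\|Z_z\varphi\|=O(\sqrt G).
\]
So $\gamma$ stays bounded when $\Lambda>0$, and for every $Q>0$ the earlier rates become negative as $P$ grows. By \eqref{eq:law}, the optimal rate grows without bound for every $Q<1-\Lambda$.

\section{Closing Remarks}

We have shown that an SI-QRNG may output $n$ times its optimal asymptotic rate, evaluated at the observed failure rate plus a classical sampling deviation, less $2\ln(1/\varepsilon)$. For the memory-based QW-QRNG, this gives the exact noise tolerance and the rate to within one bit. It also shows that the trapped weight governs the odd-even effect.

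Some questions remain. We have not optimized the constant in $\delta$, and a numerical R\'enyi analysis of a particular device may do better in that respect, especially at very low noise. We do not know an exact closed form for $R$. Finally, Theorem~\ref{thm:eur} assumes a trusted measurement, and it would be useful to know whether it has a device independent counterpart.

\end{document}
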